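\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gad}{G_q^{\mathrm{ad}}}

\begin{document}

\begin{center}
{\large\bf Quantum isometry groups of the quantum flag manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For $q\in(0,1)$ and a compact semisimple Lie group $G$, we determine the quantum group of orientation and volume preserving isometries of every equivariant spectral triple of finite multiplicity on every quantum flag manifold of $G_q$. It is the adjoint quantum group $\Gad$, extended by a finite group of Dynkin diagram automorphisms. In fact, these extensions are the only compact quantum groups which act faithfully on the coordinate algebra and extend the action of $G_q$.
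\end{abstract}

\section{Introduction}

Quantum isometry groups were introduced by Goswami \cite{G1}, and in terms of the Dirac operator by Bhowmick and Goswami \cite{BG1}. They are a continuous counterpart of the quantum symmetry groups of finite structures, whose study goes back to Wang \cite{Wa}. A basic question is whether the construction commutes with quantization: does a deformed manifold have only the deformed symmetries, or can it have new ones? A compact connected Riemannian manifold has only classical isometries \cite{GJ,G2}, and for Rieffel deformations the quantum isometry group is itself obtained by deformation \cite{BG1}.

Much less is known for Drinfeld--Jimbo deformations. The closest earlier result is that of \cite{BG2}, where $SO_q(3)$ is shown to be the quantum isometry group of the Podle\'s spheres. A spectral triple on $SU_q(2)$ is treated in \cite{BG1}, and De Sadeleer \cite{DS} has transported the result on the spheres along monoidal equivalences. We know of no computation for a quantum flag manifold of a simple group of higher rank, not even for the quantum projective plane. The method of \cite{BG2} is to list the relations forced on the coefficients of an action and to recognize a presentation of $SO_q(3)$ among them, which is special to rank one.

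Here we treat all quantum flag manifolds at once, for all Lie types and all $q\in(0,1)$. Let $B$ be the coordinate algebra of the quantum flag manifold given by a set $S$ of simple roots, and let $\Gamma$ be the group of diagram automorphisms preserving $S$. Our main result (Theorem \ref{maximal}) says that a compact quantum group which acts faithfully on $B$, extending the action of $G_q$, is
$$\Gad\rtimes\Gamma'\quad\text{for some subgroup }\Gamma'\subseteq\Gamma .$$
No metric enters this statement. It therefore gives the quantum isometry group of all equivariant spectral triples of finite multiplicity simultaneously (Theorem \ref{qiso}). For a class of triples which includes the Dolbeault--Dirac operators of the quantum projective spaces, we can also drop the preservation of volume (Theorem \ref{unrestricted}).

The corresponding classical statement is false. Onishchik \cite{On} found three families of flag manifolds on which the action extends to a larger connected group. These are $\C P^{2n-1}$ for $Sp(n)\subset SU(2n)$, the space $SO(2n)/U(n)$ for $SO(2n-1)\subset SO(2n)$, and the five dimensional complex quadric for $G_2\subset SO(7)$. By our theorem, none of these enlargements survives the deformation of the smaller group.

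The proof uses no presentation of the quantum group. A quantum flag manifold has exactly one classical point. We first show, by a vanishing theorem for harmonic cocycles, that the stabilizer of this point is a quantum subgroup, which is not automatic for quantum group actions. This plays the role that the commutation of an action with its derivatives plays in \cite{GJ}. By studying the stabilizer on the cotangent space, we then prove that the $R$-matrix of $G_q$ intertwines the unknown quantum group. Finally, a growth argument shows that the unknown quantum group is generated by $G_q$ and its classical points, and these can be listed.

\section{Notation and preliminaries}

\subsection{Compact quantum groups and their actions}

Our reference for this subsection is \cite{NT}. A compact quantum group (CQG) $H$ is described by its Hopf $*$-algebra $\cO(H)$, with coproduct $\Delta$, counit $\epsilon$, antipode $\kappa$ and Haar state $h=h_H$. An \emph{$H$-module} is a finite dimensional comodule $W$ with an invariant inner product. In an orthonormal basis the coaction is $\zeta_j\mapsto\sum_i\zeta_i\ot w_{ij}$, where $w\in\End(W)\ot\cO(H)$ is unitary. We regard $\End(W)$ and $\cO(H)$ as subalgebras of this tensor product. Representations of $*$-algebras are unital $*$-representations by bounded operators, and characters are one dimensional representations.

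Let $f_z$ be the Woronowicz functionals, which are characters for imaginary $z$. The positive operator $Q_H=(\id\ot f_1)(w)$ commutes with all intertwiners. We have
$$\kappa^2(w)=Q_HwQ_H^{-1},\qquad h(ab)=h(b\,\sigma_H(a)),\qquad \sigma_H(w)=Q_HwQ_H ,$$
where $\sigma_H$ is the modular automorphism. If $Q_H$ is diagonal with entries $Q_i$, then
\begin{equation}\label{Qunitary}
\sum_jQ_j^{-1}w_{ij}^*w_{kj}=\delta_{ik}Q_i^{-1},\qquad \sum_iQ_iw_{ik}w_{il}^*=\delta_{kl}Q_k .
\end{equation}
Let $M$ be a quantum subgroup of $H$, with restriction map $\pi_M$. Since $\pi_M$ commutes with $\kappa^2$, the operator $Q_HQ_M^{-1}$ is a positive $M$-intertwiner of $W$. We put
$$\cO(M\backslash H)=\{a\in\cO(H):(\pi_M\ot\id)\Delta(a)=1\ot a\}.$$

An \emph{action} of $H$ on a $*$-algebra $B$ is a unital $*$-homomorphism $\alpha:B\to B\ot\cO(H)$ which makes $B$ a comodule. It is \emph{faithful} if its coefficients generate $\cO(H)$.

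\subsection{Quantum isometry groups}

Let $(B,\cH,D)$ be a spectral triple with compact resolvent. Following \cite{BG1}, an object of the category ${\bf Q}'(D)$ is a CQG with a unitary representation $U$ on $\cH$ satisfying two conditions. First, $U$ commutes with $D$. Second, writing $\alpha_U(x)=U(x\ot1)U^*$, we have $(\id\ot\omega)\alpha_U(b)\in B''$ for all $b\in B$ and all states $\omega$.

Let $R$ be a positive invertible operator commuting with $D$. The subcategory ${\bf Q}'_R(D)$ consists of the objects for which $\alpha_U$ preserves $\Tr(R\,\cdot)$ on the rank one operators formed from eigenvectors of $D$. It has a universal object \cite{BG1}. The coefficients of $\alpha_U(B)$ generate a CQG inside this object, which is the quantum isometry group $QISO^+_R(D)$. If ${\bf Q}'(D)$ has a universal object, $QISO^+(D)$ is defined from it in the same way.

\subsection{$G_q$ and the quantum flag manifolds}

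Fix $q\in(0,1)$ and a compact, connected, simply connected semisimple Lie group $G$. Let $T$ be a maximal torus, $\mathfrak g$ the complexified Lie algebra, $\Pi=\{\alpha_i\}$ the simple roots and $\rho$ the half sum of the positive roots. The short roots of each simple factor have squared length $2$. We use the conventions of \cite{NT} for $U_q(\mathfrak g)$. Thus $K_\mu$ acts on vectors of weight $\nu$ by $q^{(\mu,\nu)}$, and
$$\Delta(E_i)=E_i\ot1+K_{\alpha_i}\ot E_i,\qquad E_i^*=F_iK_{\alpha_i}.$$
The CQG $G_q$ is coamenable, and $Q_{G_q}=K_{-2\rho}$. Its $R$-matrix is
$$\cR=\cR_0\sum_{\beta\in\mathbb N\Pi}\Theta_\beta .$$
Here $\cR_0$ acts by $q^{(\mu,\nu)}$ on vectors of weights $\mu,\nu$. The term $\Theta_\beta$ lowers the weight of the first leg by $\beta$ and raises that of the second by $\beta$. We have $\Theta_0=1$, and $\Theta_{\alpha_i}$ is a nonzero multiple of $F_i\ot E_i$ which depends only on the length of $\alpha_i$. The braiding is $c_{W,W'}=\Sigma\cR$, where $\Sigma$ is the flip. That it is an intertwiner means
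\begin{equation}\label{RTT}
\cR\,w_1w'_2=w'_2w_1\,\cR .
\end{equation}

Fix a subset $S\subset\Pi$ which contains no connected component of the Dynkin diagram. (A component inside $S$ would act trivially on the flag manifold.) The $K_\mu$ and the $E_i,F_i$ with $\alpha_i\in S$ define the Levi subgroup $L_q$. It has $Q_{L_q}=K_{-2\rho_S}$, where $\rho_S$ is the half sum of its positive roots. Its $R$-matrix is $\cR^S=\cR_0\sum_{\beta\in\mathbb NS}\Theta_\beta$, and we write $c^S$ for its braiding. Put $\xi=2\rho-2\rho_S$, and call $(\xi,\nu)$ the \emph{level} of a vector of weight $\nu$. The number $(\xi,\alpha_i)$ is zero for $\alpha_i\in S$ and positive otherwise. So $\cR^S$ is the part of $\cR$ which preserves the level of each leg.

The quantum flag manifold is given by
$$B=\cO(L_q\backslash G_q),$$
with $G_q$ acting through $\Delta$. The only invariant elements are the scalars, and $h$ is the only invariant state. Put $I=B\cap\ker\epsilon$.

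Let $\lambda$ be the sum of the fundamental weights attached to $\Pi\setminus S$, and $V_\lambda$ the irreducible module of highest weight $\lambda$. Choose an orthonormal basis $v_0,\dots,v_N$ of weights $\mu_0=\lambda,\dots,\mu_N$, with $(\rho,\mu_j)$ nonincreasing. Let $z_0,\dots,z_N$ be the top row of the corresponding unitary matrix. Then $\sum_jz_jz_j^*=1$ and $\epsilon(z_j)=\delta_{j0}$. As $L_q$ acts on $v_0$ by a character, $z_i^*Bz_j\subseteq B$. Put $y_{ij}=z_i^*z_j$. For $j\ge1$ the element $y_{0j}$ has weight $\mu_j-\lambda$, of negative level.

For a $G_q$-module $W$, let $\cR_{lj}\in\End(W)$ be the entries of $\cR$ on $V_\lambda\ot W$. They vanish for $l<j$, and $\cR_{jj}=K_{\mu_j}$. The top row of \eqref{RTT} therefore gives the familiar commutation relations
\begin{equation}\label{exchange}
z_jw=K_{-\lambda}\sum_{l\ge j}w\,z_l\,\cR_{lj}.
\end{equation}

\begin{thm}[Stokman {\cite[Theorems 2.5 and 3.5]{St}}]\label{stokman}
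The $y_{ij}$ generate $B$. The counit is the only finite dimensional irreducible representation of $B$.
\end{thm}

The statements in \cite{St} are for simple $G$ and cosets on the other side. One passes to our setting by tensor products and the unitary antipode, noting that the $z_iz_j^*$ and the $z_i^*z_j$ span the same space by \eqref{exchange}.

Let $\Gamma$ be the group of automorphisms of the Dynkin diagram which preserve $S$. It acts on $U_q(\mathfrak g)$ and on $B$. For $\Gamma'\subseteq\Gamma$, let $\Gad\rtimes\Gamma'$ be the CQG whose modules are the unitary $U_q(\mathfrak g)\rtimes\Gamma'$-modules with weights in the root lattice.

This CQG acts faithfully on $B$. Indeed, branching and fusion rules are those of $q=1$, so the $G_q$-modules in $B$ generate all modules of $\Gad$. Hence the $\Gad\rtimes\Gamma'$-modules in $B$ generate an irreducible module $Z$ containing a highest weight with trivial stabilizer in $\Gamma'$. The $G_q$-invariant part of $Z\ot\bar Z$ is the regular representation of $\Gamma'$, and faithfulness follows.

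\begin{lem}\label{ideals}
For $0\le j\le N$ put $J_j=\sum_{\max(k,l)>j}z_k^*Bz_l$.
\begin{enumerate}
\item[(i)] $J_j$ is a $*$-ideal of $B$, generated as a right ideal by the $y_{kl}$ with $\max(k,l)>j$. Moreover $J_N=0$ and $J_0=I$.
\item[(ii)] If $b\in B$ has weight $\nu$, then $y_{jj}b-q^{2(\mu_j,\nu)}by_{jj}\in J_j$.
\item[(iii)] $I/I^2$ is spanned by the classes of $y_{0j}$ and $y_{j0}$, $j\geq1$, and $\bigcap_nI^n=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Pair \eqref{exchange} on the left with an $L_q$-fixed vector. For $b\in B$ of weight $\nu$ this gives
$$z_jb\in q^{(\mu_j,\nu)}bz_j+\sum_{l>j}Bz_l .$$
By downward induction, $\sum_{l>j}z_lB=\sum_{l>j}Bz_l$. So $J_j$ is a $*$-ideal, and $z_k^*Bz_l\subseteq\sum_{i>j}y_{ki}B$ for $l>j$. For $k>j$ we use instead $z_k^*bz_l=\sum_my_{km}(z_m^*bz_l)$. By \eqref{Qunitary}, $1-y_{00}$ is a combination of the $y_{jj}$ with $j\ge1$, so $J_0=I$. This proves (i).

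Modulo $J_j$ we have $y_{jj}b\equiv q^{(\mu_j,\nu)}z_j^*bz_j$. Applying this to $b^*$ and taking adjoints, $by_{jj}\equiv q^{-(\mu_j,\nu)}z_j^*bz_j$. This proves (ii).

Since $y_{kl}=\sum_my_{km}y_{ml}$, we have $y_{kl}\in I^2$ for $k,l\ge1$. Hence also $1-y_{00}\in I^2$, which gives the first part of (iii). Let $x\in U_q(\mathfrak g)$ be a monomial involving fewer than $n$ of the letters $E_i,F_i$. Every term of its $n$-fold coproduct has a leg $K_\mu$, and $K_\mu$ vanishes on $I$. So $x$ vanishes on $I^n$, and the second part follows.
\end{proof}

For a representation $\pi$ of $B$ on $\cK$, let $\cK^\epsilon$ be the space of vectors killed by $\pi(I)$. A \emph{cocycle} is a linear map $\eta:B\to\cK$ with
$$\eta(ab)=\pi(a)\eta(b)+\eta(a)\epsilon(b).$$
The next lemma is modelled on the approximation of cocycles by coboundaries for $SU_q(2)$ and $SU_q(N)$ in \cite{SS,FKLS}.

\begin{lem}\label{approx}
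If $\cK^\epsilon=0$ and $\eta$ is a cocycle, there are $\zeta_n\in\cK$ such that $\eta(b)=\lim_n\pi(b)\zeta_n$ for all $b\in I$.
\end{lem}

\begin{proof}
The spaces $\ker\pi(J_j)$ are invariant and increase from $0$ to $\cK$. Splitting $\pi$ and $\eta$ accordingly, we may assume that $\pi(J_j)=0$ for some $j\geq1$, and that no nonzero vector is killed by $\pi(J_{j-1})$.

As $y_{jj}=\sum_my_{mj}^*y_{mj}$, the operator $a=\pi(y_{jj})$ is positive. Its kernel is invariant by Lemma \ref{ideals}(ii). On this kernel all $y_{mj}$ and $y_{jm}$ vanish, hence so does $J_{j-1}$. Thus $a$ is injective.

For $x\in J_j$ and $b\in B$ we have $\eta(bx)=\pi(b)\eta(x)$ and $\eta(xb)=\eta(x)\epsilon(b)$. By Lemma \ref{ideals}(i), $\eta(J_j)$ is then a finite dimensional invariant subspace. It is zero by Theorem \ref{stokman}.

Let $b\in I$ have weight $\nu$, and put $t=q^{2(\mu_j,\nu)}$. Lemma \ref{ideals}(ii) now gives $a\pi(b)=t\pi(b)a$ and $a\eta(b)=t\pi(b)\eta(y_{jj})$. With $\zeta_n=(a+\frac1n)^{-1}\eta(y_{jj})$ we obtain
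$$\pi(b)\zeta_n=\Big(\frac at+\frac1n\Big)^{-1}\frac at\,\eta(b)\longrightarrow\eta(b).$$
Such elements $b$ span $I$.
\end{proof}

\section{Spectral triples on the quantum flag manifolds and their quantum isometry groups}

\subsection{The spectral triples}

By an \emph{equivariant spectral triple} we mean a spectral triple $(B,\cH,D)$ with compact resolvent, together with a unitary representation $U_0$ of $G_q$ on $\cH$ which commutes with $D$ and satisfies $\alpha_{U_0}(b)=\Delta(b)$. We always assume that $U_0$ has finite multiplicities. The eigenvectors of $D$ then span the space of $G_q$-finite vectors, so their span is invariant under $B$.

For simple $G$, the triple of Neshveyev and Tuset on $G_q$ \cite{NTD} restricts to an example on every $B$. Other examples are the Dolbeault--Dirac operators on the quantum projective spaces \cite{DD,DOS}, and more generally Kr\"ahmer's operators on the irreducible flag manifolds \cite{Kr} whenever they have compact resolvent.

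Let $R$ be the operator $K_{-2\rho}$ on $\cH$. By \eqref{Qunitary}, $(G_q,U_0)$ is an object of ${\bf Q}'_R(D)$.

\subsection{Algebraicity of the action}

The following extends the first step of the linearity argument of \cite{BG2}. It does not use the volume.

\begin{prop}\label{algebraic}
For every object $(\tilde H,U)$ of ${\bf Q}'(D)$, the map $\alpha_U$ sends $B$ into the algebraic tensor product $B\ot\cO(\tilde H)$, and defines an action on $B$.
\end{prop}

\begin{proof}
The map $(\id\ot h)\alpha_{U_0}$ is normal and faithful on the bounded operators on $\cH$, and sends $b\in B$ to $h(b)1$. So it is scalar on $B''$, and extends $h$ to a faithful normal state there. Evaluating on a unit vector in an eigenspace $\cH_0$ of $D$, we get
\begin{equation}\label{density}
h(x)=\Tr(\varrho x)\qquad(x\in B''),
\end{equation}
with a density matrix $\varrho$ supported on $\cH_0$.

Fix $b\in B$. As $U$ preserves the eigenspaces of $D$, there is a finite sum $\cH'$ of eigenspaces such that $\alpha_U(b)(\cH_0\ot1)\subseteq\cH'\ot\cO(\tilde H)$. Let $x=(\id\ot\omega)\alpha_U(b)$ for a state $\omega$. For $a\in B$, the number $h(a^*x)$ is a combination of inner products between $a\cH_0$ and $x\cH_0\subseteq\cH'$. It therefore vanishes if $a$ lies in an isotypic component whose type does not occur in $\cH'\ot\bar\cH_0$.

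Let $b_1,\dots,b_m$ be an orthonormal basis of the sum of the remaining isotypic components. By faithfulness of $h$, we have $x=\sum_ih(b_i^*x)b_i$. By \eqref{density}, $h(b_i^*x)=\omega(a_i)$ for elements $a_i\in\cO(\tilde H)$ independent of $\omega$. Hence $\alpha_U(b)=\sum_ib_i\ot a_i$. The comodule axioms follow from those of $U$.
\end{proof}

\subsection{The stabilizer of the classical point}

From here until Theorem \ref{maximal}, $H$ is a CQG with a faithful action $\alpha$ on $B$ which \emph{extends the action of $G_q$}. This means that there is a Hopf $*$-homomorphism $p:\cO(H)\to\cO(G_q)$ with $(\id\ot p)\alpha=\Delta|_B$. Through $p$, every $H$-module is a $G_q$-module.

The map $(\epsilon\ot\id)\alpha:B\to\cO(H)$ is an equivariant $*$-homomorphism with left inverse $p$. We use it to regard $B$ as a subalgebra of $\cO(H)$. Then $\alpha$ is the restriction of the coproduct, and $p$ is the identity on $B$. The $H$-invariant elements of $B$ are scalars, and $h_H|_B=h$.

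Fix an $H$-submodule $V=V^*$ of $B$ which contains $1$ and generates $B$, with inner product $h(a^*b)$. Choose an orthonormal basis $e_1,\dots,e_d$ of weight vectors, such that the pairing of $\rho$ with their weights is nonincreasing. Write $\alpha(e_j)=\sum_ie_i\ot u_{ij}$. The $u_{ij}$ span a $*$-closed space which generates $\cO(H)$. So every irreducible $H$-module occurs in a tensor power of $V$.

\begin{lem}\label{modular}
On $B$ we have $\sigma_H=(\id\ot f_1)\alpha$ and $\epsilon\sigma_H=\epsilon$. On every $H$-module, $Q_H=K_{-2\rho}$.
\end{lem}

\begin{proof}
By Theorem \ref{stokman}, $f_z|_B=\epsilon$ for imaginary $z$, and hence for all $z$. This gives the first sentence. So $\sigma_H$ preserves $B$ and acts on $V$ as $Q_H$. Likewise $\sigma_{G_q}$ acts on $V$ as $K_{-2\rho}$. The two agree on $B$, being modular automorphisms of the same faithful state. Now pass to tensor powers of $V$.
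\end{proof}

\begin{prop}\label{invariant}
For every representation $\pi$ of $\cO(H)$ on $\cK$, the subspace $\cK^\epsilon$ defined by $\pi|_B$ is invariant under $\cO(H)$.
\end{prop}

\begin{proof}
Put $\epsilon_j=\epsilon(e_j)$ and $k=\sum_j\bar\epsilon_je_j$. For $b\in V$ we have $h(k^*b)=\epsilon(b)$, and taking adjoints, $h(bk)=\epsilon(b)$. By Lemma \ref{modular}, $h(kb)=h(\sigma_H^{-1}(b)k)=\epsilon(b)$. Hence $k=k^*$. The element $\sum_je_je_j^*$ is invariant, so it is the scalar $\epsilon(k)$. With $x_j=e_j-\epsilon_j\in I$, it follows that
$$\sum_jx_jx_j^*=2(\epsilon(k)-k).$$

We claim that \emph{a cocycle $\eta$ with values in $(\cK^\epsilon)^\perp$ and with $\eta(k)=0$ is zero}. This is the usual argument that a harmonic cocycle is orthogonal to the coboundaries. The identity above gives $\sum_j\pi(x_j)\eta(x_j^*)=0$. With $\zeta_n$ as in Lemma \ref{approx},
$$\sum_j\|\eta(x_j^*)\|^2=\lim_n\sum_j\langle\pi(x_j^*)\zeta_n,\eta(x_j^*)\rangle=0 .$$
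So $\eta$ vanishes on $V$, and hence on $B$.

Let $\Omega\in\cK^\epsilon$. Since $e_j=\sum_i\epsilon_iu_{ij}$ in $\cO(H)$, we have $\sum_i\bar\epsilon_i\pi(u_{ij})^*\Omega=\bar\epsilon_j\Omega$. By unitarity of $u$, this gives $\sum_j\bar\epsilon_j\pi(u_{ij})\Omega=\bar\epsilon_i\Omega$. For a linear functional $X$ on $B$, write $\partial_X=\pi\circ(X\ot\id)\alpha$. We have just shown that
\begin{equation}\label{harmonic}
\partial_X(k)\Omega=X(k)\Omega .
\end{equation}

We now prove by induction on $n$ that $\partial_X(B)$ preserves $\cK^\epsilon$ whenever $X(I^n)=0$. For $n=1$ this is clear, since $\partial_\epsilon=\pi|_B$. Suppose that $X(I^{n+1})=0$. The bilinear form $X(ab)-X(a)\epsilon(b)-\epsilon(a)X(b)$ vanishes if $a$ or $b$ lies in $I^n$. As $B/I^n$ is finite dimensional, this form is a finite sum $\sum X'(a)X''(b)$, with $X',X''$ vanishing on $I^n$. Thus
$$\partial_X(ab)=\partial_X(a)\pi(b)+\pi(a)\partial_X(b)+\sum\partial_{X'}(a)\partial_{X''}(b).$$
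Let $P$ be the projection onto $\cK^\epsilon$; it commutes with $\pi(B)$. By the induction hypothesis, $b\mapsto(1-P)\partial_X(b)\Omega$ is a cocycle. It vanishes at $k$ by \eqref{harmonic}, so it is zero by the claim. This completes the induction.

By Lemma \ref{ideals}(iii), $V\cap I^n=0$ for large $n$. So each $\pi(u_{ij})$ equals $\partial_X(e_j)$ for some $X$ vanishing on $I^n$, and the proposition follows.
\end{proof}

Let $\mathcal J$ be the two-sided ideal of $\cO(H)$ generated by $I$. For $b\in I$ we have $\Delta(b)\in1\ot b+I\ot\cO(H)$. So $\mathcal J$ is a coideal, and the antipode axiom gives $\kappa(b)\in\mathcal J$. Hence $\cO(M)=\cO(H)/\mathcal J$ defines a quantum subgroup $M$ of $H$. Since $\pi_{L_q}p$ vanishes on $\mathcal J$, every $M$-module is an $L_q$-module.

\begin{prop}\label{quotient}
$B=\cO(M\backslash H)$.
\end{prop}

\begin{proof}
The inclusion $\subseteq$ is clear. For the converse we use a state which projects onto $B$, as in the theory of idempotent states \cite{SaS}.

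Since $G_q$ is coamenable, $\epsilon$ is a pure state on the closure of $B$ acting on $L^2(B,h)$, so it is a limit of vector states. Thus there are $b_n\in B$ such that $h_H(b_n^*\cdot b_n)$ are states converging to $\epsilon$ on $B$. Let $\omega$ be a cluster point of these states on $\cO(H)$. The GNS vector of $\omega$ lies in $\cK^\epsilon$, so $\cK^\epsilon=\cK$ by Proposition \ref{invariant}. Therefore $\omega$ factors through $\cO(M)$.

We have $\cO(H)=B\oplus B^\perp$ with respect to $h_H(a^*b)$, and $\Delta(B^\perp)\subseteq B^\perp\ot\cO(H)$. For $a\in B^\perp$, Lemma \ref{modular} gives
$$h_H(b_n^*ab_n)=h_H(\sigma_H^{-1}(b_n)b_n^*a)=0,$$
so $\omega(B^\perp)=0$. If now $a\in B^\perp\cap\cO(M\backslash H)$, then $a=(\omega\ot\id)\Delta(a)=0$.
\end{proof}

Let $W$ be an $H$-module, $b\in B$, and $P$ an $M$-intertwiner of $W$. The entries of $w^*bw$ and $w^*Pw$ belong to $\cO(M\backslash H)=B$. Since $p$ is the identity on $B$, \emph{both matrices may be computed in $\cO(G_q)$.} We shall use this several times.

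\begin{lem}\label{generation}
If $Y$ is an $M$-submodule of an $H$-module $W$, then $U_q(\mathfrak g)Y$ is an $H$-submodule.
\end{lem}

\begin{proof}
Let $P$ be the projection onto $Y$. The vectors $\zeta$ with $Pw(\zeta\ot1)=0$ form an $H$-submodule. This condition says that $\langle\zeta,w^*Pw\,\zeta\rangle=0$, so it may be tested in $\cO(G_q)$. There it says that $\zeta\perp U_q(\mathfrak g)Y$.
\end{proof}

\subsection{Invariance of the braiding}

\begin{lem}\label{level}
On every $H$-module $W$, the operator $K_\xi$ is an $M$-intertwiner. Hence the decomposition by levels is $M$-invariant.
\end{lem}

\begin{proof}
We compute the kernel of Izumi's Poisson integral $b\mapsto(\id\ot h)(w^*bw)$ \cite{Iz} in two ways. The map $E=(h_M\pi_M\ot\id)\Delta$ is an $h_H$-preserving $B$-bimodule projection of $\cO(H)$ onto $B$, and $\epsilon E=h_M\pi_M$. For $b\in B$,
$$h\big((w^*bw)_{ij}\big)=h(P_{ij}b),\qquad\text{where } P_{ij}=E\Big(\sum_k\sigma_H^{-1}(w_{kj})w_{ki}^*\Big).$$
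This identity determines $P_{ij}\in B$.

Put $\Lambda=Q_HQ_M^{-1}$ and $\tilde w=\pi_M(w)$. Since $\Lambda$ is an $M$-intertwiner, we have $\pi_M(\sigma_H^{-1}(w))=\sigma_M^{-1}(\tilde w)\Lambda^{-2}$. Hence
$$\epsilon(P_{ij})=\sum_kh_M\big(\tilde w_{ki}^*(\tilde w\Lambda^{-2})_{kj}\big)=(\Lambda^{-2})_{ij}.$$
The same computation for the pair $(G_q,L_q)$ produces the same elements $P_{ij}$, because $w^*bw$ is the same. For that pair $\Lambda$ is replaced by $K_{-\xi}$. By positivity, $K_\xi=\Lambda^{-1}$.
\end{proof}

The powers of $I$ are $M$-invariant, so the cotangent space $X=I/I^2$ is an $M$-module. (As an $L_q$-module it was studied by Heckenberger and Kolb \cite{HK} for the irreducible flag manifolds.) By Lemmas \ref{ideals}(iii) and \ref{level}, $X$ is the direct sum of two $M$-submodules $X_-$ and $X_+$. The first has negative levels and is spanned by the classes of the $y_{0j}$, $j\geq1$. The second is its conjugate.

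\begin{lem}\label{levibraid}
For all $H$-modules $W'$ and $W$, the map $c^S_{W',W}$ is an $M$-intertwiner.
\end{lem}

\begin{proof}
Define
$$\Phi:B\ot W\to W\ot B,\qquad \Phi(b\ot\zeta_l)=\sum_k\zeta_k\ot(w^*bw)_{kl}.$$
This map is $H$-equivariant, by unitarity of $w$. The homomorphism $b\mapsto w^*bw$ sends $I$ into $\End(W)\ot I$, hence $I^2$ into $\End(W)\ot I^2$. So $\Phi$ induces an $M$-intertwiner $\bar\Phi:X\ot W\to W\ot X$.

We compute $\bar\Phi$ in $\cO(G_q)$. The matrix $Y=w^*K_{-2\lambda}w$ has entries in $B$, as $K_\lambda$ is an $L_q$-intertwiner, and $\epsilon(Y)=K_{-2\lambda}$. By \eqref{exchange}, for $j\ge1$,
$$w^*y_{0j}w=(z_0w)^*(z_jw)=\sum_{k\ge0}\sum_{l\ge j}\cR_{k0}^*\,z_k^*Yz_l\,\cR_{lj}.$$
For $b\in B$ and $l\ge1$ we have, modulo $I^2$,
$$z_k^*bz_l=\sum_m(z_k^*bz_m)y_{ml}\equiv\delta_{k0}\,\epsilon(b)\,y_{0l}.$$
Since $\cR_{00}=K_\lambda$, it follows that
\begin{equation}\label{cotangent}
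w^*y_{0j}w\equiv\sum_{l\ge j}K_{-\lambda}\cR_{lj}\ot y_{0l}\pmod{\End(W)\ot I^2}.
\end{equation}

The assignment $1\ot v_j\mapsto y_{0j}$ is an $L_q$-linear surjection from $\C_{-\lambda}\ot\mathrm{span}(v_1,\dots,v_N)$ onto $X_-$. On $(\C_{-\lambda}\ot V_\lambda)\ot W$, the $R$-matrix of $L_q$ is $(1\ot K_{-\lambda})\cR^S$. So by \eqref{cotangent}, the part of $\bar\Phi|_{X_-\ot W}$ which preserves the level of the leg $W$ is exactly $c^S_{X_-,W}$. By Lemma \ref{level}, this part is an $M$-intertwiner.

Consider the $M$-modules $Z$ for which $c^S_{Z,W}$ is an $M$-intertwiner. By naturality and the hexagon identity, this class is closed under direct sums, submodules, quotients and tensor products. It is closed under conjugates, since $c^S_{\bar Z,W}$ is obtained from $(c^S_{Z,W})^{-1}$ by composing with the duality morphisms of $Z$. So it contains $X$, and hence every $I^n/I^{n+1}$. As $V\cap I^n=0$ for large $n$ and $M$-modules are semisimple, it contains $V$. Therefore it contains every $H$-module.
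\end{proof}

\begin{prop}\label{braid}
For all $H$-modules $W$ and $W'$, the braiding $c_{W,W'}$ of $G_q$ is an $H$-intertwiner. That is, \eqref{RTT} holds in $\cO(H)$.
\end{prop}

\begin{proof}
We may assume that $W$ is irreducible. Let $W_0\subseteq W$ be the subspace of lowest level. It is an $M$-submodule by Lemma \ref{level}, so $U_q(\mathfrak g)W_0=W$ by Lemma \ref{generation}. Consequently $W_0\ot W'$ generates $W\ot W'$ as a $U_q(\mathfrak g)$-module.

The terms of $\cR$ which are not in $\cR^S$ lower the level of the first leg. So $c=c^S$ on $W_0\ot W'$. By Lemma \ref{levibraid}, the graph of $c|_{W_0\ot W'}$ is an $M$-submodule of $(W\ot W')\oplus(W'\ot W)$. Under $U_q(\mathfrak g)$ it generates the whole graph of $c$. By Lemma \ref{generation}, the graph of $c$ is an $H$-submodule.
\end{proof}

\subsection{Identification of the quantum isometry group}

We first show that $H$ has many classical points. The ordering argument below is the standard one for $q$-deformed coordinate rings \cite[I.8]{BrG}, and the argument with traces is that of \cite[Appendix]{So}.

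\begin{lem}\label{points}
For every nonzero representation $\pi$ of $\cO(H)$, the $C^*$-algebra generated by its image has a character.
\end{lem}

\begin{proof}
Order the generators by putting $u_{i'j'}\prec u_{ij}$ if $i'<i$, or if $i'=i$ and $j'>j$. By Proposition \ref{braid} and the triangularity of $\cR$,
$$u_{ij}u_{kl}=t\,u_{kl}u_{ij}+\text{(a combination of products with a factor }\prec u_{ij}),$$
for some $t\ne0$. Given a monomial, list the multiplicities of the generators in it, starting from the smallest generator. If we apply the relation to adjacent factors $u_{ij}\prec u_{kl}$, the extra terms have lexicographically larger lists. By downward induction, every monomial is a combination of ordered monomials of the same length. So the span $\cO_n$ of the monomials of length at most $n$ has dimension at most $(n+1)^{d^2}$.

Fix a nonzero vector $\Omega$. Let $P_n$ be the projection onto $\pi(\cO_n)\Omega$, and $r_n$ its rank. Then $r_{n+1}/r_n\to1$ along a subsequence. Also
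$$\|[P_n,\pi(u_{ij})]\|_2^2\le2(r_{n+1}-r_n)$$
in the Hilbert--Schmidt norm. So a cluster point $\tau$ of the states $\Tr(P_n\,\cdot)/r_n$ along this subsequence is a trace.

Let $Q_i$ be the diagonal entries of $Q=Q_H=K_{-2\rho}$ on $V$, and put $t_{ij}=\tau(\pi(u_{ij}^*u_{ij}))$. The matrix $(t_{ij})$ is doubly stochastic, because $u$ is unitary and $\tau$ is a trace. By \eqref{Qunitary}, $\sum_jQ_j^{-1}t_{ij}=Q_i^{-1}$. Expanding the square, we find
$$\sum_{i,j}t_{ij}(Q_i^{-1}-Q_j^{-1})^2=0 .$$
So in the GNS representation of $\tau$, the image of $u$ commutes with $Q$.

In this representation, conjugate \eqref{RTT} by $Q^{is}\ot1$ and take the mean over $s\in\mathbb R$. This removes every $\Theta_\beta$ with $\beta\ne0$, so
\begin{equation}\label{cartan}
\cR_0u_1u_2=u_2u_1\cR_0 .
\end{equation}
Thus $\Sigma\cR_0$ commutes with the unitary $u_1u_2$. Since $\cR_0$ is positive, so does its polar part $\Sigma$. This says that the images of the $u_{ij}$ commute. The image of the GNS representation is therefore commutative, and has a character.
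\end{proof}

A character $\chi$ of $\cO(H)$ gives a $*$-automorphism $g_\chi=(\id\ot\chi)\alpha$ of $B$. These automorphisms form a group, which contains those given by $T$.

\begin{lem}\label{classical}
Every $g_\chi$ is the product of the actions of an element of $T$ and an element of $\Gamma$.
\end{lem}

\begin{proof}
Let $g=\chi(u)$ be the unitary by which $g_\chi$ acts on $V$. By \eqref{RTT} and \eqref{cartan}, $g\ot g$ commutes with $\cR$ and with $\cR_0$. Regarding the elements of $B$ as functionals on $U_q(\mathfrak g)$, we have
\begin{equation}\label{detect}
\alpha_i\in S\iff b(E_i)=0\text{ for all }b\in B,
\end{equation}
since for $\alpha_i\notin S$ we may take $b=y_{0j}$ with $v_j$ proportional to $F_iv_0$. In particular every simple factor acts nontrivially on $V$. So the weights of $V$ span, and all $E_i,F_i$ are nonzero on $V$.

We have $\log_q\cR_0=\sum_aH_a\ot H_a$ for an orthonormal basis $(H_a)$ of the real Cartan subalgebra. The $H_a$ are linearly independent and self-adjoint on $V$, so conjugation by $g$ acts on their real span by an orthogonal transformation. Hence there is a linear isometry $\gamma$ such that $g$ maps the weight space of $\mu$ onto that of $\gamma\mu$.

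Conjugation by $g\ot g$ fixes $\cR_0^{-1}\cR$ on $V\ot V$. It must therefore send $\Theta_\beta$ to $\Theta_{\gamma\beta}$, the latter being read as zero if $\gamma\beta\notin\mathbb N\Pi$. As $\Theta_{\alpha_i}\ne0$ on $V\ot V$, we get $\gamma\alpha_i\in\mathbb N\Pi$, and likewise $\gamma^{-1}\alpha_i\in\mathbb N\Pi$. So $\gamma$ permutes $\Pi$, and is a diagram automorphism. Comparing the terms $\Theta_{\alpha_i}$, we find
$$gE_ig^*=t_iE_{\gamma(i)},\qquad gF_ig^*=t_i^{-1}F_{\gamma(i)}$$
on $V$, with scalars $t_i$. Taking adjoints shows that $|t_i|=1$.

These formulas, with $K_\mu\mapsto K_{\gamma\mu}$, define a Hopf automorphism $\vartheta$ of $U_q(\mathfrak g)$. It is the composition of $\gamma$ with conjugation by an element of $T$. Write $x\triangleright b=(\id\ot x)\Delta(b)$ for the action of $U_q(\mathfrak g)$ on $B$. The identity $g_\chi(x\triangleright b)=\vartheta(x)\triangleright g_\chi(b)$ holds for $b\in V$, and hence for all $b\in B$. By Theorem \ref{stokman}, $\epsilon g_\chi=\epsilon$. Applying $\epsilon$ to the identity, we get $g_\chi(b)=b\circ\vartheta^{-1}$. Finally, $\gamma(S)=S$ by \eqref{detect}.
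\end{proof}

\begin{thm}\label{maximal}
Let $H$ be a compact quantum group with a faithful action on $B=\cO(L_q\backslash G_q)$ which extends the action of $G_q$. Then there are a subgroup $\Gamma'\subseteq\Gamma$ and an isomorphism $H\cong\Gad\rtimes\Gamma'$ which intertwines the actions on $B$.
\end{thm}

\begin{proof}
Let $\Gamma'$ consist of the elements of $\Gamma$ which act as some $g_\chi$. Then $V$ is a module of $H'=\Gad\rtimes\Gamma'$. We show that $H$ and $H'$ have the same fixed vectors in each tensor power $W$ of $V$. Clearly an $H$-fixed vector is $H'$-fixed.

Conversely, let $\zeta\in W$ be an $H'$-fixed unit vector, and put $a=\langle\zeta,w\zeta\rangle\in\cO(H)$. The line $\C\zeta$ is a trivial direct summand for $G_q$, so $\cR$ acts as the identity on $\C\zeta\ot V$. Slicing the relation $\cR w_1u_2=u_2w_1\cR$ with $\zeta$ gives $au=ua$. Thus $a$ is central.

By Lemma \ref{classical}, $\chi(a)=1$ for every character $\chi$. In an irreducible representation of $\cO(H)$ the element $a$ is a scalar, and this scalar is $1$ by Lemma \ref{points}. Hence $a=1$. As $w$ is unitary, $\zeta$ is $H$-fixed.

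The nondegenerate pairing $h(ab)$ on $V$ is invariant under both $H$ and $H'$. So the two quantum groups have the same intertwiners between tensor powers of $V$. Both act faithfully on $V$, and Tannaka--Krein duality \cite{Wo} gives an isomorphism matching their coefficients on $V$. It intertwines the actions, because $V$ generates $B$.
\end{proof}

\begin{thm}\label{qiso}
For every equivariant spectral triple $(B,\cH,D)$ on a quantum flag manifold there is a subgroup $\Gamma_D\subseteq\Gamma$ such that
$$QISO^+_R(D)\cong\Gad\rtimes\Gamma_D .$$
In particular, $QISO^+_R(D)\cong\Gad$ whenever $\Gamma$ is trivial.
\end{thm}

\begin{proof}
By Proposition \ref{algebraic} and its definition, $QISO^+_R(D)$ acts faithfully on $B$. Since $(G_q,U_0)$ is an object of ${\bf Q}'_R(D)$, universality shows that this action extends that of $G_q$. Apply Theorem \ref{maximal}. The resulting CQG is coamenable, so its $C^*$-completion is unique.
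\end{proof}

\begin{rem}
The group $\Gamma$ is trivial for the quantum projective spaces of $SU(n)$ and for the Grassmannians of $k$-planes in $\C^n$ with $n\ne2k$. It is also trivial for all flag manifolds of types $B_n$, $C_n$, $E_7$, $E_8$, $F_4$ and $G_2$, which include those of Onishchik's three families. For $G=SU(2)$ we recover the result of \cite{BG2} for the standard Podle\'s sphere. The other Podle\'s spheres are not quotients by Levi subgroups, and are not considered here.
\end{rem}

Theorem \ref{maximal} applies equally to isometry groups defined by Laplacians. Suppose that $B=\bigoplus_{n\geq0}B_n$ is an orthogonal decomposition into finite dimensional $G_q$-submodules, with $B_0=\C1$. Banica and Skalski \cite{BS} showed that there is a universal CQG acting on $B$ and preserving each $B_n$. Its action is faithful and extends that of $G_q$. So it is $\Gad\rtimes\Gamma'$, where $\Gamma'$ consists of the elements of $\Gamma$ which preserve each $B_n$. We deduce a statement about quantum groups which need not contain $G_q$.

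\begin{cor}\label{linear}
Suppose that an action of a CQG on $B$ preserves $h$, as well as some finite dimensional $G_q$-invariant subspace which generates $B$. Then it factors through $\Gad\rtimes\Gamma$.
\end{cor}

\begin{proof}
Let $V$ be the sum of this subspace and $\C1$. Put $B_0=\C1$ and $B_n=V^n\ominus V^{n-1}$, where $V^n$ is the span of the $n$-fold products. The given action and that of $G_q$ both preserve each $B_n$, so the preceding paragraph applies.
\end{proof}

\subsection{Isometries which need not preserve the volume}

\begin{thm}\label{unrestricted}
Let $(B,\cH,D)$ be an equivariant spectral triple.
\begin{enumerate}
\item[(i)] If ${\bf Q}'(D)$ has a universal object, then $QISO^+(D)\cong\Gad\rtimes\Gamma'$ for a subgroup $\Gamma'\subseteq\Gamma$.
\item[(ii)] If $D$ has a simple eigenvalue, then the action on $B$ of every object of ${\bf Q}'(D)$ factors through $\Gad\rtimes\Gamma$.
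\end{enumerate}
\end{thm}

\begin{proof}
The proof of Theorem \ref{qiso} gives (i) without change.

For (ii), let $\zeta$ be a unit eigenvector for the simple eigenvalue. By \eqref{density}, $h(b)=\langle\zeta,b\zeta\rangle$, so $\zeta$ is separating for $B$. If $(\tilde H,U)$ is an object, then $U(\zeta\ot1)=\zeta\ot g$ for a unitary $g$. Hence
$$(h\ot\id)\alpha_U(b)=h(b)gg^*=h(b)1,\qquad\alpha_U(b)(\zeta\ot1)=U(b\zeta\ot g^*).$$
For a finite sum $\cH'$ of eigenspaces, the space $\{b\in B:b\zeta\in\cH'\}$ is finite dimensional, and it generates $B$ if $\cH'$ is large enough. By the second formula and Proposition \ref{algebraic}, it is invariant under $\alpha_U$, and likewise under $\alpha_{U_0}$. Now apply Corollary \ref{linear}.
\end{proof}

Part (ii) covers the untwisted Dolbeault--Dirac operator on each quantum projective space, whose kernel consists of the constants \cite{DD,DOS}. So all quantum isometries of that triple act through $SU_q(n)^{\mathrm{ad}}$.

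We have not decided whether ${\bf Q}'(D)$ has a universal object for every equivariant triple, nor whether the two hypotheses of Corollary \ref{linear} can be removed.

\end{document}
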